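\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title[The sharp threshold for random Clebsch flows]{The sharp regularity threshold for anomalous dissipation in random Clebsch flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
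\allowdisplaybreaks

\begin{document}

\begin{abstract}
Bagnara, Boutros, De Lellis and Mayboroda showed that, in dimension $d\geq3$, a nondegenerate random velocity field generated by $d-1$ Clebsch potentials of class $C^{1,\alpha}$ has almost surely no anomalous dissipation if $\alpha>\frac18$. We prove that $\frac18$ is the exact threshold. For $\alpha=\frac18$ we construct a random field which satisfies their nondegeneracy condition and dissipates anomalously with probability one. For $\alpha<\frac18$ anomalous dissipation occurs on an open set of potentials, hence also for some Gaussian laws. We also extend their theorem: it suffices that the two smallest H\"older exponents add up to more than $\frac14$, and $\frac14$ is optimal. Finally, the exponent $\frac j{j+2}$ in their probabilistic Morse--Sard theorem is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

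A turbulent flow is expected to destroy the variance of a passive scalar at a rate which stays positive as the molecular diffusivity vanishes. Given a continuous, autonomous, divergence-free field $v$ on $\T^d$ and a bounded function $\theta_{in}$, let $\theta_\eps$ be the bounded solution of
\begin{equation}\label{e:AD}
\partial_t\theta_\eps+v\cdot\nabla\theta_\eps=\eps\Delta\theta_\eps,\qquad\theta_\eps(\cdot,0)=\theta_{in}.
\end{equation}

\begin{definition}
Set $\mathcal D_\eps(v,\theta_{in}):=\eps\int_0^1\int_{\T^d}|\nabla\theta_\eps|^2\,dx\,dt$. The field $v$ \emph{allows a dissipation anomaly} if $\limsup_{\eps\downarrow0}\mathcal D_\eps(v,\theta_{in})>0$ for some bounded $\theta_{in}$.
\end{definition}

The field $v$ has the \emph{renormalization property} of DiPerna and Lions \cite{DL} if, whenever $\theta$ is a bounded weak solution of \eqref{e:AD} with $\eps=0$ and $\beta\in C^1(\R)$, the function $\beta(\theta)$ is a weak solution with datum $\beta(\theta_{in})$. This property excludes dissipation anomalies \cite[Theorem 3.1]{BBDM}.

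We consider fields in Clebsch form. For $d\geq3$ and $\phi\in C^1(\T^d,\R^{d-1})$ define the divergence-free field $v_\phi$ by
\[
v_\phi\cdot\xi=\det(\nabla\phi_1,\nabla\phi_2,\xi,\nabla\phi_3,\dots,\nabla\phi_{d-1})\qquad\forall\xi\in\R^d .
\]
Up to an irrelevant sign this is the Hodge dual of $d\phi_1\wedge\dots\wedge d\phi_{d-1}$. For $d=3$ it is $\nabla\phi_1\times\nabla\phi_2$. A probability measure $\PP$ on such maps is called \emph{nondegenerate} if
\begin{equation}\label{e:ND}
\PP(\{|D\phi(x)-M_0|\le r\})\le Cr^{d(d-1)}\qquad\text{for all $x$, $M_0$ and $r>0$.}
\end{equation}
Equivalently, $D\phi(x)$ has a density which is bounded uniformly in $x$.

Bagnara, Boutros, De Lellis and Mayboroda \cite[Theorems 1.4 and 2.4]{BBDM} proved that, if $\PP$ is nondegenerate and $\phi\in C^{1,\alpha}$ almost surely with $\alpha>\frac18$, then $v_\phi$ has almost surely the renormalization property. They regarded the restriction on $\alpha$ as probably technical, and expected the Clebsch structure to be an obstruction for continuous fields as well. We determine how much regularity is needed. Our first result weakens their assumption.

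\begin{theorem}[Above the threshold]\label{t:above}
Let $d\ge3$ and let $\omega_1,\dots,\omega_{d-1}:(0,1]\to(0,1]$ satisfy
\begin{equation}\label{e:moduli}
\liminf_{r\downarrow0}\ r^{-1/4}\max_{k\neq l}\omega_k(r)\omega_l(r)=0 .
\end{equation}
Let $\PP$ be nondegenerate and assume that, almost surely, the modulus of continuity of each $\nabla\phi_k$ is $O(\omega_k)$. Then $v_\phi$ has almost surely the renormalization property. In particular this holds if $\PP$ is nondegenerate and one of the following is true almost surely:
\begin{itemize}
\item[(i)] $\phi_k\in C^{1,\alpha_k}$, for fixed exponents $\alpha_1\le\dots\le\alpha_{d-1}$ with $\alpha_1+\alpha_2>\frac14$;
\item[(ii)] $\phi_1\in C^1$ and $\phi_2,\dots,\phi_{d-1}\in C^{1,1/4}$;
\item[(iii)] the modulus of continuity of $D\phi$ is $o(r^{1/8})$.
\end{itemize}
\end{theorem}

In case (ii) the velocity is merely continuous. The next two theorems, which are the main results of the paper, show that the number $\frac14$ cannot be lowered.

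\begin{theorem}[Below the threshold]\label{t:below}
Let $d\geq3$ and $0<\alpha_1\le\dots\le\alpha_{d-1}\le1$ with $\alpha_1+\alpha_2<\frac14$. There are a nonempty open set $\mathcal U\subset\prod_kC^{1,\alpha_k}(\T^d)$, a datum $\theta_{in}\in C^\infty(\T^d)$ and $c,\eps_0>0$ such that
\[
\mathcal D_\eps(v_\phi,\theta_{in})\geq c\qquad\text{for all $\phi\in\mathcal U$ and all $\eps\in(0,\eps_0]$.}
\]
\end{theorem}

Every open set carries a nondegenerate measure, and is charged by nondegenerate Gaussian measures (see Section \ref{s:comments}).

\begin{theorem}[At the threshold]\label{t:at}
Let $d\geq3$. There are a nondegenerate probability measure $\PP$, concentrated on a bounded subset of $C^{1,1/8}(\T^d,\R^{d-1})$, and $c,\eps_0>0$ with the following property. For $\PP$-a.e.\ $\phi$ there is $\theta_{in}\in C^\infty(\T^d)$ such that $\mathcal D_\eps(v_\phi,\theta_{in})\geq c$ for all $\eps\in(0,\eps_0]$.
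\end{theorem}

\begin{corollary}
Let $d\geq3$ and $\alpha\in(0,1]$. The following are equivalent:
\begin{itemize}
\item[(a)] $\alpha>\frac18$;
\item[(b)] for every nondegenerate law concentrated on $C^{1,\alpha}$, almost surely $v_\phi$ has the renormalization property;
\item[(c)] for every such law, almost surely $v_\phi$ allows no dissipation anomaly.
\end{itemize}
\end{corollary}

The proof of Theorem \ref{t:below} rests on the following picture, which we describe for $d=3$ and equal exponents. Two families of streamlines, carrying different values of the scalar, are made to pass together through nested cylinders. A cylinder of size $r$ catches a set of values of $\phi$ of area $r^{2+2\alpha}$, so $r^{-2-2\alpha}$ cylinders are needed to catch a fixed share of the flux. To withstand perturbations we use $r^{-6\alpha}$ copies of each, one for every possible differential of the perturbation, known up to an error $r^\alpha$. There is room for all of them when $2+8\alpha<3$. The spare room is used to bring the two families together many times at each scale, and this gives a lower bound on the dissipation which is uniform in $\eps$. At $\alpha=\frac18$ there is no spare room, and a different argument is needed.

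A simpler version of the construction answers another question left open in \cite{BBDM}. By \cite[Theorem 1.5]{BBDM}, a random map $\phi\in C^{1,\alpha}(\T^d,\R^{d-j})$ whose differential has bounded density has almost surely the Morse--Sard property if $\alpha>\frac j{j+2}$. This exponent is sharp for all $d$ and $j$.

\begin{theorem}\label{t:sard}
Let $d\geq2$, $1\le j\le d-1$ and $0<\alpha<\frac j{j+2}$. There are nonempty open sets $\mathcal U\subset C^{1,\alpha}(\T^d,\R^{d-j})$ and $O\subset\R^{d-j}$ such that, for all $\phi\in\mathcal U$ and $y\in O$, the set $\phi^{-1}(y)$ is not locally connected. In particular it is not a manifold.
\end{theorem}

\subsection{Context of the results}
The positive results of \cite{BBDM}, and Theorem \ref{t:above}, rely on the work of Alberti, Bianchini and Crippa \cite{ABC14,ABC13}. These authors reduced renormalization for Clebsch fields to a weak Sard property and to the absence of triods in almost every level set. In \cite{ABC13} they also built $C^{1,\alpha}$ maps whose level sets do contain triods. Their example, and Whitney's counterexample to the Morse--Sard theorem \cite{W}, are the ancestors of our self-similar potentials. The idea of obtaining stability under perturbations from a covering property in a space of jets comes from dynamical systems. It underlies Berger's parablenders \cite{B,BCP}, which extend the blenders of Bonatti and D\'iaz \cite{BD}.

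Many specially designed fields with anomalous dissipation are known, see for instance \cite{DEIJ,CCS,AV}. The closest to our setting is the planar autonomous field of Johansson and Sorella \cite{JS}. It gives Clebsch fields with anomalous dissipation for every $\alpha<1$, but these vanish on a set of positive measure, which \eqref{e:ND} forbids. Pappalettera \cite{P} disproved the planar conjecture of \cite{BBDM} by showing that failure of the weak Sard property does not imply a dissipation anomaly. Thus a lack of uniqueness for the transport equation would not suffice for Theorems \ref{t:below} and \ref{t:at}, and we estimate the dissipation directly.

Colombo, Hess-Childs and Rowan \cite{CHR} studied random fields with a multiscale finite range decomposition and no Clebsch structure. They proved well-posedness above the exponent $\frac12$, away from the zeros of the field, and gave examples of nonuniqueness below $\frac12$ in dimension $d\geq4$. Their assumptions and ours are not comparable. To our knowledge, neither an improvement of the exponent $\frac18$ nor a counterexample at any exponent was known under \eqref{e:ND}.

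\section{Renormalization above the threshold}

Set $\Sigma_\phi:=\{x:\rank D\phi(x)\le d-3\}$. We use the same deterministic input as \cite[Sections 2.3--2.4]{BBDM}.

\begin{theorem}[Alberti, Bianchini, Crippa]\label{t:ABC}
Let $\phi\in C^1(\T^d,\R^{d-1})$. If $\{v_\phi=0\}\subset\T^d$ and $\phi(\Sigma_\phi)\subset\R^{d-1}$ are Lebesgue null sets, then $v_\phi$ has the renormalization property.
\end{theorem}

Indeed, the first assumption implies the weak Sard property. By \cite[proof of Lemma 2.16]{ABC13}, the second implies that almost every level set contains no triod. These are the hypotheses of \cite[Sections 6.2--6.3]{ABC14}.

\begin{proof}[Proof of Theorem \ref{t:above}]
By \eqref{e:ND} and Fubini's theorem, $\{v_\phi=0\}$ is almost surely a null set. For $N\in\mathbb N$ let $\mathcal E_N$ be the event that $|D\phi|\le N$ and that the modulus of continuity of each $\nabla\phi_k$ is at most $N\omega_k(r)$ for $r\le1/N$. It suffices to show that $|\phi(\Sigma_\phi)|=0$ almost surely on $\mathcal E_N$.

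Fix $r\le1/N$, write $\omega_k=\omega_k(r)$, and divide $\T^d$ into at most $Cr^{-d}$ cubes $Q$ of diameter at most $r$, with centers $x_Q$. Suppose that $\phi\in\mathcal E_N$ and $x\in Q\cap\Sigma_\phi$. Among the sets of indices $\mathcal I$ with $\#\mathcal I=\rank D\phi(x)$, choose one which maximizes the volume spanned by the vectors $\nabla\phi_i(x)/\omega_i$, $i\in\mathcal I$. By maximality, for $k\notin\mathcal I$ we have $\nabla\phi_k(x)/\omega_k=\sum_{i\in\mathcal I}c_{ki}\nabla\phi_i(x)/\omega_i$ with $|c_{ki}|\le1$. Hence the functions
\[
f_k:=\phi_k-\sum_{i\in\mathcal I}c_{ki}\frac{\omega_k}{\omega_i}\phi_i,\qquad k\notin\mathcal I,
\]
satisfy $|\nabla f_k|\le dN\omega_k$ on $Q$. Replacing these $\phi_k$ by $f_k$ is a linear change of the target with determinant one. Therefore $|\phi(Q)|\le Cr^{d-1}\prod_{k\notin\mathcal I}\omega_k$. Moreover the event
\[
\mathcal E_{Q,\mathcal I}:=\big\{|D\phi(x_Q)|\le N,\ \dist\big(\nabla\phi_k(x_Q),\operatorname{span}\{\nabla\phi_i(x_Q)\}_{i\in\mathcal I}\big)\le dN\omega_k\ \ \forall k\notin\mathcal I\big\}
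\]
occurs. The span has codimension at least $3$, so \eqref{e:ND} and Fubini's theorem give $\PP(\mathcal E_{Q,\mathcal I})\le C\prod_{k\notin\mathcal I}\omega_k^3$. Thus, on $\mathcal E_N$,
\[
|\phi(\Sigma_\phi)|\le S_r:=Cr^{d-1}\sum_Q\sum_{\#\mathcal I\le d-3}\mathbf 1_{\mathcal E_{Q,\mathcal I}}\prod_{k\notin\mathcal I}\omega_k,
\qquad\mathbb E[S_r]\le Cr^{-1}\max_{k\ne l}(\omega_k\omega_l)^4 ,
\]
since at least two indices lie outside $\mathcal I$. We conclude by \eqref{e:moduli} and Fatou's lemma.

Case (i) follows at once. In cases (ii) and (iii), Egorov's theorem gives deterministic moduli satisfying \eqref{e:moduli} on events of probability arbitrarily close to one. Conditioning on such an event preserves \eqref{e:ND}.
\end{proof}

\section{Reduction to a stationary inequality}

\subsection{The model and the inequality}
Write $x=(x',x'')\in\R^3\times\R^{d-3}$ and $x'=(z,s)$, where $z=x_1+\mathrm ix_2$ and $s=x_3$. When $d=3$ the variable $x''$ is absent. Primes on $\nabla$ and $D$ denote partial derivatives in $x'$ and $x''$. We identify $\R^2$ with $\mathbb C$. For a $C^1$ map $\psi$ with values in $\R^2$ set
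\[
w_\psi:=v_{(\psi,x'')}=(\nabla'\psi_1\times\nabla'\psi_2,0).
\]
Our model is
\[
F(x'):=z^2+s,\qquad w_F=(-2x_1,2x_2,4|z|^2,0).
\]
A level set $\{F=y\}$ with $y\notin\R$ consists of the two \emph{strands} $z=\pm\sqrt{y-s}$. Both are traversed in the direction of increasing $s$. For a parameter $R\geq10$ we define
\begin{gather*}
Z:=\{|z|\le R,\ |s|\le1\},\qquad U:=\{|z|<R,\ |s|<\tfrac12\},\qquad I:=Z\cap\{s\le-\tfrac12\},\\
X_r:=[-r,r]^{d-3},\qquad\Omega:=Z\times X_2,\qquad V:=\{x\in\Omega:s\le-\tfrac58,\ |x_1|\geq\tfrac14\}.
\end{gather*}
We call $I$ the \emph{inlet} of $Z$.

\begin{definition}
Let $\psi\in C^1(\Omega,\R^2)$. A \emph{steady state} for $\psi$ is a weak solution $u\in H^1(\Omega)$, with $|u|\le1$, of an equation
\begin{equation}\label{e:steady}
w_\psi\cdot\nabla u=\eps\dv(a\nabla u)+f,
\end{equation}
where $\eps>0$, $f\in L^\infty(\Omega)$ and $a$ is a measurable matrix field of operator norm at most $2$. We set $E:=\eps\int_\Omega|\nabla u|^2$. The map $\psi$ is \emph{$K$-dissipative} if every steady state with $\eps\le1$ satisfies
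\begin{equation}\label{e:key}
1\le K\big(\|u-\sgn x_1\|_{L^1(V)}+\sqrt E+\|f\|_{\infty}\big).
\end{equation}
\end{definition}

In words, if the two strands enter with opposite values of $u$ and $f$ is small, then a definite amount is dissipated, however small $\eps$ is. The next two propositions are proved in Section \ref{s:construction}. In both, $\Phi:\R^3\to\R^2$ coincides with $F$ outside a compact subset of $U$, and is also regarded as a function of $x$.

\begin{proposition}\label{p:stable}
Let $0<\alpha_1\le\alpha_2$ and $\alpha_1+\alpha_2<\frac14$. There are $R$, $K$ and $\Phi$, with $\Phi_l\in C^{1,\alpha_l}_{loc}$, such that $\Phi+h$ is $K$-dissipative for every sufficiently small $h\in C^{1,\alpha_1}(\Omega)\times C^{1,\alpha_2}(\Omega)$.
\end{proposition}

\begin{proposition}\label{p:critical}
There are $R$, $K$ and $\Phi\in C^{1,1/8}_{loc}$ such that:
\begin{itemize}
\item[(i)] $\Phi$ is $K$-dissipative;
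\item[(ii)] for every compact $\mathcal G\subset GL_2\times GL_3$, the map $(x',M,B)\mapsto M\,D\Phi(x')B$ pushes the Lebesgue measure on $Z\times\mathcal G$ to a measure with bounded density.
\end{itemize}
\end{proposition}

The following lemma connects \eqref{e:key} with the Cauchy problem.

\begin{lemma}\label{l:reduction}
Given $R$ and $K$, there are $t_*,L,\delta,c>0$, with $\Omega\subset B_L$, for which the following holds. Let $\phi$ be a $C^1$ map from $\R^d/10L\mathbb Z^d$ to $\R^{d-1}$, and let $\Xi$ be a $C^1$ diffeomorphism of an open subset of this torus onto $B_L$. Assume that on this subset $v_\phi=\beta\,v_{(\psi,x'')\circ\Xi}$, where $\beta\in\R$, $\psi\in C^1(B_L,\R^2)$ is $K$-dissipative, and
\[
|\beta-1|+|D\Xi-\mathrm{Id}|\le\delta,\qquad|w_\psi-w_F|\le\delta\ \text{ on }B_L\cap\{s<-\tfrac12\}.
\]
If $|\theta_{in}|\le1$ and $\theta_{in}=\sgn\Xi_1$ wherever $|\Xi_1|\geq\frac18$, then the solution of \eqref{e:AD} with $v=v_\phi$ satisfies $\eps\int_0^{t_*}\!\int|\nabla\theta_\eps|^2\geq c$ for every $\eps\in(0,1]$.
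\end{lemma}

Rescaling space and time, and multiplying $\phi$ by a constant, turns the period $10L$ and the time $t_*$ into $1$. It therefore suffices to verify the hypotheses of Lemma \ref{l:reduction}. We first deduce the two theorems and then prove the lemma. We identify the torus with $[-5L,5L)^d$. In any dimension, $\zeta$ and $\rho$ denote smooth cutoffs with $\zeta=1$ on $B_{3L}$, $\zeta=0$ outside $B_{4L}$, $\rho=0$ on $B_{3L/2}$ and $\rho=1$ outside $B_{2L}$.

\begin{proof}[Proof of Theorem \ref{t:below}]
Take $\Phi$ from Proposition \ref{p:stable} and set $\phi^0:=\zeta\cdot(\Phi,x'')$. Let $\phi$ be close to $\phi^0$ in $\prod_kC^{1,\alpha_k}$. Then $\Xi:=(x',\phi_3,\dots,\phi_{d-1})$ is $C^{1,\alpha_2}$-close to the identity on $B_{3L}$, and so maps an open subset diffeomorphically onto $B_L$. Since $\Xi$ preserves $x'$, there we have $\phi=(\Phi+h,x'')\circ\Xi$, with
\[
h=(\phi_1-\phi^0_1,\phi_2-\phi^0_2)\circ\Xi^{-1}.
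\]
This map is small in $C^{1,\alpha_1}\times C^{1,\alpha_2}$, so Lemma \ref{l:reduction} applies with $\beta=1$. As $\Xi_1=x_1$, one smooth datum serves for all such $\phi$.
\end{proof}

\subsection{Randomization at the threshold}
On a torus of period $\ell$, in any dimension, let $e_\xi$ be the vector-valued map with components
\begin{equation}\label{e:trig}
(e_\xi)_k(x):=\sum_j\big(\xi_{kj1}\cos(2\pi x_j/\ell)+\xi_{kj2}\sin(2\pi x_j/\ell)\big).
\end{equation}
For each $x$ the linear map $\xi\mapsto De_\xi(x)$ is onto. If the entries of $\xi$ are independent with bounded densities, then $De_\xi(x)$ has a density bounded uniformly in $x$.

By the local normal form of submersions, a smooth map which is a submersion at every point of a compact set pushes the Lebesgue measure on that set to a measure with bounded density. We combine this with the following observation.

\begin{lemma}\label{l:submersion}
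Let $g:\R^3\to\R^2$ be smooth. Assume that, near each critical point and in suitable coordinates on the domain, $g=z^2+\gamma(s)$ with $\gamma'\neq0$. Then $(x',M,B)\mapsto M\,Dg(x')B$ is a submersion from $\R^3\times GL_2\times GL_3$ to $\R^{2\times3}$.
\end{lemma}

\begin{proof}
We may take $M$ and $B$ to be the identity. If $W:=Dg(x')$ has rank two, the variations of $B$ suffice. If $W$ has rank one, the variations of $M$ and $B$ span the space $\{A:A(\ker W)\subset\operatorname{im}W\}$, which has codimension two. A change of coordinates multiplies $Dg$ on the right by an invertible matrix, so we may assume $g=z^2+\gamma(s)$. The columns of $Dg$ are then $(2z,2\mathrm iz,\gamma')$. The variation $(2\dot z,2\mathrm i\dot z,0)$ lies in the above space only if $\dot z$ and $\mathrm i\dot z$ are both real multiples of $\gamma'$, that is, only if $\dot z=0$. These variations provide the two missing directions.
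\end{proof}

\begin{proof}[Proof of Theorem \ref{t:at}]
Take $\Phi$ from Proposition \ref{p:critical}. All random parameters below are independent. The point $x_*$ is uniform on the three-dimensional torus. The matrices $M\in\R^{2\times2}$ and $B\in\R^{3\times3}$ are uniform in small cubes around the identity. The parameters $M',\xi,\xi',\xi''$ are uniform in small cubes around $0$.

\medskip
{\bf Step 1.} On the three-dimensional torus set
\[
\varphi(x'):=M(\zeta\Phi)(Bx')+\rho(x')e_\xi(x').
\]
We claim that $D\varphi(x_*)$ has bounded density. On the event $\{Bx_*\in Z\}$ we have $D\varphi(x_*)=MD\Phi(Bx_*)B$. Its contribution is bounded by Proposition \ref{p:critical}(ii), after the change of variables $x_*\mapsto Bx_*$.

On the complementary event we may replace $\Phi$ by $F$. After this replacement, $D\varphi(x_*)$ is a smooth function of $(x_*,M,B,\xi)$. It is a submersion at each point $(x_*,\mathrm{Id},\mathrm{Id},0)$: for $|x_*|<3L$ by Lemma \ref{l:submersion}, and for $|x_*|>2L$ thanks to $\xi$. By compactness it is a submersion on the whole parameter set if the cubes are small. This proves the claim. For $d=3$ we take $\phi:=\varphi(\cdot+x_*)$, which then satisfies \eqref{e:ND}.

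\medskip
{\bf Step 2.} For $d>3$ set $\phi=(\phi',\phi'')$, with
\[
\phi''(x):=\zeta(x'')x''+e_{\xi''}(x),\qquad\phi'(x):=\varphi(x'+x_*)+M'\phi''(x)+\rho(x'')e_{\xi'}(x).
\]
The matrix $D\phi''(x)$ depends only on $\xi''$ and has bounded density. To obtain \eqref{e:ND} it suffices to bound the density of $D\phi'(x)$ given $\xi''$. If $|x''|>2L$, the bound is provided by $\xi'$. If $|x''|\le2L$, then $D''\phi''(x)$ is close to the identity, so the linear map $(W,M')\mapsto(W,0)+M'D\phi''(x)$ has determinant close to one. The bound then follows from Step 1, conditioning also on $\xi'$.

\medskip
{\bf Step 3.} The map $\Xi(x):=(B(x'+x_*),\phi''(x))$ sends an open subset of $\{|x'+x_*|<3L/2,\ |x''|<3L/2\}$ diffeomorphically onto $B_L$, and $D\Xi$ is close to the identity there. On this subset $\phi=(M\Phi+M'x'',x'')\circ\Xi$, hence $v_\phi=(\det M)\,v_{(\Phi,x'')\circ\Xi}$. Lemma \ref{l:reduction} applies to every realization. Since $\Xi_1$ is affine, $\theta_{in}$ can be chosen smooth.
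\end{proof}

\subsection{Proof of Lemma \ref{l:reduction}}
Set $t_*:=12K$. Choose a nonnegative $\varphi_0\in C_c^\infty(\mathcal O)$ with $\varphi_0=1$ on $V$, where $\mathcal O:=\{s<-\frac12,\ |x_1|>\frac18\}$. The flow of $w_F$ is complete. Backward in time $|x_1|$ increases and $s$ decreases, so the backward flow preserves $\mathcal O$. Choose $L$ so that $B_L$ contains $\Omega$ and the backward orbit of $\operatorname{supp}\varphi_0$ up to time $t_*$.

The function $\theta:=\theta_\eps\circ\Xi^{-1}$ satisfies $|\theta|\le1$ and
\[
\varrho\,\partial_t\theta+w_\psi\cdot\nabla\theta=\eps\dv(a\nabla\theta)\qquad\text{in }B_L,
\]
where $\varrho\circ\Xi=(\beta\det D\Xi)^{-1}$ and $a\circ\Xi=(\varrho\circ\Xi)D\Xi\,D\Xi^T$. For small $\delta$ we have $|\varrho-1|\le C\delta\le\frac12$ and $|a|\le2$. Let $\mathcal D:=\eps\int_0^{t_*}\int_{B_L}|\nabla\theta|^2$. It suffices to bound $\mathcal D$ from below.

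Fix $t_0\le t_*$ and let $\varphi$ solve $\partial_t\varphi+w_F\cdot\nabla\varphi=0$ on $[0,t_0]$ with $\varphi(\cdot,t_0)=\varphi_0$. It is supported in $\mathcal O\cap B_L$. On this set the function $\theta^*:=1-\theta\sgn x_1=|\theta-\sgn x_1|$ solves the same equation as $\theta$ and vanishes initially. Therefore
\[
\int\varrho\,\theta^*(\cdot,t_0)\varphi_0=\int_0^{t_0}\!\!\int\Big[\theta^*\big((\varrho-1)\partial_t\varphi+(w_\psi-w_F)\cdot\nabla\varphi\big)-\eps a\nabla\theta^*\cdot\nabla\varphi\Big]\le C(\delta+\sqrt{\mathcal D}),
\]
where $C$ depends only on $R$, $K$ and $d$.

The time average $u:=t_*^{-1}\int_0^{t_*}\theta\,dt$ is a steady state with $\|f\|_\infty\le3/t_*$ and $E\le\mathcal D/t_*$. We have just shown that $\|u-\sgn x_1\|_{L^1(V)}\le C(\delta+\sqrt{\mathcal D})$. Hence \eqref{e:key} gives $1\le C\delta+C\sqrt{\mathcal D}+\frac14$. Choosing $\delta$ with $C\delta\le\frac14$ completes the proof. \qed

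\section{The self-similar potentials}\label{s:construction}

Fix a smooth nondecreasing function $\chi=\chi(s)$, equal to $0$ for $s\le-\frac78$ and to $1$ for $s\geq-\frac58$. We also regard it as a function of $x'$ or $x$. Let $Y_r\subset\mathbb C$ be the closed square with center $4\mathrm i$ and side $2r$, and set $\Pi_r:=Y_r\times X_r$. For $y\in Y_2$ we have $|y|<7$, and both strands of $\{F=y\}\cap I$ satisfy $|x_1|>\frac13$.

If $u$ is a steady state and $\varphi$ is Lipschitz with compact support in the interior of $\Omega$, testing \eqref{e:steady} with $\varphi$ and with $2u\varphi$ gives
\begin{equation}\label{e:test}
\int u^j\,w_\psi\cdot\nabla\varphi=j\eps\int a\nabla u\cdot\nabla(u^{j-1}\varphi)-j\int fu^{j-1}\varphi,\qquad j=1,2 .
\end{equation}

\subsection{The building block}\label{s:block}
The data of the construction are exponents $0<\alpha_1\le\alpha_2<1$, a small number $\lambda$, and points $b_1,\dots,b_N\in\mathbb C$, not necessarily distinct, where
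\begin{equation}\label{e:room}
N\le(4\lambda)^{-3}.
\end{equation}
Set $\Lambda_l:=\lambda^{1+\alpha_l}\le\frac18$ and $\Lambda:=\diag(\Lambda_1,\Lambda_2)$.

We first place $N$ rescaled copies of $F$ in series along the axis. Choose disjoint intervals $[s_i-\tau,s_i+\tau]\subset(-\frac12,\frac12)$ and smooth functions $\gamma:\R\to\mathbb C$ and $\vartheta:\R\to[\Lambda_2/\Lambda_1,1]$. We require $\gamma(s)=s$ and $\vartheta(s)=1$ outside a compact subset of $(-\frac12,\frac12)$, and
\[
\gamma(s_i+\tau s)=b_i+\Lambda_1s,\qquad\vartheta(s_i+\tau s)=\Lambda_2/\Lambda_1\qquad\text{for }|s|\le1 .
\]
Let $\zeta_R(z)\in[0,1]$ be smooth, equal to $1$ for $|z|\le R/2$ and to $0$ for $|z|\geq3R/4$, with $|\nabla\zeta_R|\le8/R$. Define
\[
G_0:=(1-\zeta_R)F+\zeta_R\big(\diag(1,\vartheta(s))\,z^2+\gamma(s)\big),\qquad\iota_i(z,s):=(\sqrt{\Lambda_1}\,z,\ s_i+\tau s).
\]
Then $G_0\circ\iota_i=b_i+\Lambda F$ on $Z$. For $|s|\le1$ we have $|G_0|\geq(\Lambda_2/\Lambda_1)|z|^2-C$, with $C$ independent of $R$. We take $R$ so large that
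\begin{equation}\label{e:far}
|G_0|\geq20\qquad\text{on }Z\cap\{|z|\geq\sqrt{\Lambda_1}R\}.
\end{equation}

Next we spread the copies through space. By \eqref{e:room} there are homotheties $T_ix'=p_i+\lambda x'$ such that the cylinders $T_iZ$ are disjoint and contained in $U$. There is a diffeomorphism $H$ of $\R^3$, equal to the identity outside a compact subset of $U$, with
\[
H\circ T_i=\iota_i\quad\text{on }Z,\qquad i=1,\dots,N .
\]
Indeed, $T_i$ and $\iota_i$ are affine maps with positive diagonal linear part. Each can be deformed, within its own image, into a homothety of a common tiny ratio. The tiny cylinders can then be translated one at a time along paths in $U$ which avoid the others. The isotopy extension theorem \cite[Chapter 8]{H} yields $H$.

Let $\sigma$ be the third component of $H$, and set
\[
G:=G_0\circ H,\qquad\chi_i:=\chi(\sigma)-\chi\big((\sigma-s_i)/\tau\big).
\]
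The construction and \eqref{e:far} give the following properties.
\begin{itemize}
\item[(G1)] $G=F$ outside a compact subset of $U$, and $G\circ T_i=b_i+\Lambda F$ on $Z$.
\item[(G2)] $0\le\chi_i\le1$, and $\chi_i$ vanishes near $\{s=\pm1\}$. We have $\nabla\chi_i=\nabla\chi$ on $I$ and $\nabla\chi_i=-\nabla(\chi\circ T_i^{-1})$ on $T_iI$. Any other point of $Z$ at which $\nabla\chi_i\neq0$ satisfies $|G|\geq20$ and lies in none of the $T_jZ$.
\end{itemize}

Finally we iterate. Choose $\zeta_i\in C_c^\infty(U)$ with disjoint supports and $\zeta_i=1$ on $T_iZ$. Given matrices $A_i\in\R^{2\times3}$, set
\begin{equation}\label{e:Phi}
P:=G-F+\sum_i\zeta_iA_i(x'-p_i),\qquad\Phi:=F+\sum_{k\geq0}\Lambda^k\sum_{|\bi|=k}P\circ T_\bi^{-1},
\end{equation}
where $T_\bi:=T_{i_1}\circ\dots\circ T_{i_k}$ for a word $\bi=(i_1,\dots,i_k)$. For fixed $k$ the summands have disjoint supports. So the $l$-th component of the $k$-th term has first derivatives $O(\lambda^{k\alpha_l})$ and second derivatives $O(\lambda^{k(\alpha_l-1)})$. Since $\sum_k\min\{\lambda^{k\alpha_l},r\lambda^{k(\alpha_l-1)}\}\le Cr^{\alpha_l}$, we have $\Phi_l\in C^{1,\alpha_l}_{loc}$. Moreover $\Phi=F+P$ outside $\bigcup_iT_i(\operatorname{supp}P)$, and by (G1)
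\begin{equation}\label{e:selfsimilar}
\Phi\circ T_i=b_i+\lambda A_ix'+\Lambda\Phi\qquad\text{on }Z .
\end{equation}

\subsection{Proof of the stable inequality (Proposition \ref{p:stable})}\

\medskip
{\bf Step 1: the data.} Set $J:=4\cdot3^{d-1}$ and let $1/\lambda$ be a large integer. Choose a set $\mathcal B\subset\mathbb C$ of at most $9/\det\Lambda$ points such that the rectangles $b+\Lambda Y_{1/2}$, $b\in\mathcal B$, cover $Y_1$ and each meets $Y_1$. Then $b+\Lambda Y_2\subset Y_{3/2}$.

Choose a set $\mathcal A$ of at most $3^6\lambda^{-3(\alpha_1+\alpha_2)}$ matrices in $[-1,1]^{2\times3}$ with this property: every matrix in $[-1,1]^{2\times3}$ differs from some $A\in\mathcal A$ by at most $\lambda^{\alpha_l}/2$ in each entry of row $l$. Let $(b_i,A_i)$ run $J$ times through $\mathcal B\times\eta\mathcal A$, where $\eta>0$ is small. Then
\[
N\le9\cdot3^6J\,\lambda^{-2-4(\alpha_1+\alpha_2)} .
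\]
Since $\alpha_1+\alpha_2<\frac14$, we can fix $\lambda$ so that \eqref{e:room} holds and $9\lambda^{1-\alpha_1-\alpha_2}\le\frac12$. This determines $R$, $G$ and the $\chi_i$, none of which depends on $\eta$. We then fix $\eta$ small enough for the steps below. Finally we fix $\eta'>0$ with $\eta'(\operatorname{diam}\Omega)^{\alpha_l}\le\eta\lambda^{\alpha_l}/2$ for $l=1,2$.

Call $\psi=\Phi+h$ \emph{admissible} if
\[
h(0)=0,\qquad D''h(0)=0,\qquad D'h(0)\in[-\eta,\eta]^{2\times3},\qquad[\nabla h_l]_{C^{\alpha_l}(\Omega)}\le\eta'\quad(l=1,2).
\]
In that case $\|h\|_{C^1(\Omega)}\le C\eta$, with $C$ independent of $\eta$. Subtracting an affine function of $x''$ from $h$ does not change $w_\psi$. It therefore suffices to prove \eqref{e:key} for admissible $\psi$. From now on constants may depend on the choices just made, but not on $\psi$ or on the steady state.

\medskip
{\bf Step 2: admissible maps reproduce themselves.} Let $\psi$ be admissible. Pick $A\in\eta\mathcal A$ such that the entries in row $l$ of $D'h(0)+A$ have modulus at most $\eta\lambda^{\alpha_l}/2$. Tile $X_1$ by $\lambda^{3-d}$ cubes $q+\lambda X_1$. For each pair $(b,q)$ with $b\in\mathcal B$ there are $J$ indices $i$ with $(b_i,A_i)=(b,A)$. For any of them set
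\[
\mathcal Tx:=(T_ix',q+\lambda x''),\qquad o:=\mathcal T0,\qquad\tilde h:=\Lambda^{-1}\big(h\circ\mathcal T-h(o)-\lambda D''h(o)x''+\lambda Ax'\big).
\]
We have $\tilde h(0)=0$, $D''\tilde h(0)=0$ and $[\nabla\tilde h_l]_{C^{\alpha_l}}\le\eta'$. Row $l$ of $D'\tilde h(0)$ is $\lambda^{-\alpha_l}$ times row $l$ of $D'h(o)+A$. Its entries have modulus at most $\eta$, by the choice of $A$ and $\eta'$. Hence $\tilde\psi:=\Phi+\tilde h$ is admissible.

By \eqref{e:selfsimilar},
\begin{equation}\label{e:conjugacy}
(\psi,x'')\circ\mathcal T=\mathcal S\circ(\tilde\psi,x''),\qquad\mathcal S(y,x''):=\big(b+h(o)+\lambda D''h(o)x''+\Lambda y,\ q+\lambda x''\big).
\end{equation}
The affine map $\mathcal S$ has Jacobian $\nu:=\lambda^{d-3}\det\Lambda$, and there are at most $9/\nu$ pairs $(b,q)$. For small $\eta$,
\begin{equation}\label{e:cover}
(b+\Lambda Y_{1/2})\times(q+\lambda X_1)\subset\mathcal S(\Pi_1),\qquad\mathcal S(\Pi_2)\subset\Pi_2 .
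\end{equation}
If $u$ is a steady state for $\psi$, then $\tilde u:=u\circ\mathcal T$ is a steady state for $\tilde\psi$, with
\begin{equation}\label{e:scaling}
\tilde\eps=\lambda^{-1-\alpha_1-\alpha_2}\eps,\qquad\tilde f=\lambda^{1-\alpha_1-\alpha_2}f\circ\mathcal T,\qquad\tilde E=\frac\eps\nu\int_{\mathcal T\Omega}|\nabla u|^2 .
\end{equation}

\medskip
{\bf Step 3: the contrast between the strands.} On $I\times X_2$ we have $\psi=F+h$. Let $\eta$ be small. For $(y,x'')\in\Pi_2$ and $s\in[-1,-\frac12]$, the equation $\psi(z,s,x'')=y$ then has exactly two solutions $z^\pm(y,s,x'')$ with $|z|\le R$. They are uniformly $C^1$ and satisfy $\pm\operatorname{Re}z^\pm\geq\frac14$. At these points $w_\psi\cdot\nabla s=\det D_z\psi$ lies between two positive constants. For a function $u$ on $\Omega$ define on $\Pi_2$
\[
\langle u\rangle_\psi(y,x''):=\frac12\sum_\pm\int u(z^\pm,s,x'')\chi'(s)\,ds,\qquad\kappa:=\langle u^2\rangle_\psi-\langle u\rangle_\psi^2 .
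\]
Thus $\kappa$ is the variance of $u$ with respect to a probability measure on the two strands. The change of variables $z\mapsto y$ gives
\begin{equation}\label{e:trace}
\|\langle u\rangle_\psi\|_{L^1(\Pi_2)}\le C\|u\|_{L^1(\Omega)},\qquad\|\nabla\langle u\rangle_\psi\|_{L^1(\Pi_2)}\le C\|\nabla u\|_{L^1(\Omega)}.
\end{equation}
It also gives, for $g$ supported in $\Pi_2$,
\begin{equation}\label{e:flux}
\int_{I\times X_2}u\,g(\psi,x'')\,w_\psi\cdot\nabla\chi\,dx=2\int g\,\langle u\rangle_\psi\,dy\,dx'' .
\end{equation}

We claim that there is $K_0$ such that, for every admissible $\psi$ and every steady state, with any $\eps>0$,
\begin{equation}\label{e:contrast}
\int_{\Pi_1}\kappa\le K_0\big(\sqrt E+\|f\|_\infty\big).
\end{equation}
This implies the proposition. Indeed, $|u|\le1$ and $\langle\sgn x_1\rangle_\psi=0$ give $\kappa\geq1-3\langle|u-\sgn x_1|\rangle_\psi$. The strands lie in $V$ wherever $\chi'\neq0$, so \eqref{e:key} follows by integration over $\Pi_1$.

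Since $\kappa\le1$, the claim is trivial for $E\geq1$. It also holds for $\eps\geq1$. In that case let $\bar u$ be the mean of $u$ on $\Omega$. Then $\kappa\le2\langle|u-\bar u|\rangle_\psi$, and we use \eqref{e:trace} and Poincar\'e's inequality.

\medskip
{\bf Step 4: passing to the next scale.} Let $\eps\le1$ and $E\le1$. With the notation of Step 2, let $\tilde\kappa$ be the variance associated with $\tilde\psi$ and $\tilde u$. We show that
\begin{equation}\label{e:onestep}
\int_{\mathcal S(\Pi_1)}\kappa\le\nu\int_{\Pi_1}\tilde\kappa+C\big(\sqrt E+\|f\|_\infty\big).
\end{equation}
For $j=1,2$ define $\Delta_j:=\langle u^j\rangle_\psi-\langle\tilde u^j\rangle_{\tilde\psi}\circ\mathcal S^{-1}$ on $\mathcal S(\Pi_2)$. Since $|\kappa-\tilde\kappa\circ\mathcal S^{-1}|\le2|\Delta_1|+|\Delta_2|$, it suffices to estimate $\Delta_j$ in $L^1(\mathcal S(\Pi_1))$.

Let $g$ be smooth and compactly supported in the interior of $\mathcal S(\Pi_2)$, with $|g|\le1$ and $|\nabla g|\le C\eps^{-1/2}$. Set $\varphi:=g(\psi,x'')\chi_i(x')$. This function has compact support in the interior of $\Omega$, because $|\psi|>7$ on $\{|z|=R\}$. Since $\psi$ and $x''$ are first integrals of $w_\psi$,
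\[
w_\psi\cdot\nabla\varphi=g(\psi,x'')\,w_\psi\cdot\nabla\chi_i .
\]
By (G2) this vanishes unless $x'\in I\cup T_iI$. Indeed, at the other points where $\nabla\chi_i\neq0$ we have $|\psi|\geq20-C\eta>7$. We apply \eqref{e:flux} to $\psi$ and, through \eqref{e:conjugacy}, to $\tilde\psi$. Together with \eqref{e:test} this yields
\begin{equation}\label{e:weak}
2\Big|\int g\,\Delta_j\Big|=\Big|\int u^j\,w_\psi\cdot\nabla\varphi\Big|\le C\big(\sqrt E+E+\|f\|_\infty\big).
\end{equation}

Let $\varsigma$ be a standard mollifier at scale $c\sqrt\eps$, where $c$ is smaller than half the distance from $\mathcal S(\Pi_1)$ to the complement of $\mathcal S(\Pi_2)$. Choosing $g=\varsigma*\big(\mathbf 1_{\mathcal S(\Pi_1)}\sgn(\varsigma*\Delta_j)\big)$ in \eqref{e:weak}, we obtain
\[
\|\varsigma*\Delta_j\|_{L^1(\mathcal S(\Pi_1))}\le C(\sqrt E+\|f\|_\infty).
\]
On the other hand, by \eqref{e:trace},
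\[
\|\Delta_j-\varsigma*\Delta_j\|_{L^1(\mathcal S(\Pi_1))}\le C\sqrt\eps\,\|\nabla u\|_{L^1(\Omega)}\le C\sqrt E .
\]
This proves \eqref{e:onestep}.

\medskip
{\bf Step 5: induction.} We prove \eqref{e:contrast} for $\eps\geq\lambda^{n(1+\alpha_1+\alpha_2)}$ by induction on $n$, with $K_0$ independent of $n$. By Step 3 the case $n=0$ is known, and in the inductive step we may assume $\eps\le1$ and $E\le1$.

For each pair $(b,q)$ select, among the $J$ available indices, the one for which $\tilde E$ is smallest. The cylinders $T_iZ$ are disjoint, and the cubes $q+\lambda X_2$ overlap at most $3^{d-3}$ times. Hence by \eqref{e:scaling}
\[
\sum_{(b,q)}\nu\tilde E\le\frac{3^{d-3}}JE=\frac E{36}.
\]
Since $\sum_{(b,q)}\nu\le9$, the Cauchy--Schwarz inequality and the choice of $\lambda$ give
\[
\sum_{(b,q)}\nu\sqrt{\tilde E}\le\tfrac12\sqrt E,\qquad\sum_{(b,q)}\nu\|\tilde f\|_\infty\le\tfrac12\|f\|_\infty .
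\]
The sets $\mathcal S(\Pi_1)$ cover $\Pi_1$ by \eqref{e:cover}, and the inductive assumption applies to each $\tilde u$ by \eqref{e:scaling}. Summing \eqref{e:onestep} over the pairs, we find
\[
\int_{\Pi_1}\kappa\le\big(C_1+\tfrac12K_0\big)\big(\sqrt E+\|f\|_\infty\big),
\]
with $C_1$ independent of $n$ and $K_0$. Any sufficiently large $K_0\geq2C_1$ closes the induction. \qed

\subsection{Proof of the critical inequality (Proposition \ref{p:critical})}\

\medskip
{\bf Step 1: the data.} Let $\alpha_1=\alpha_2=\frac18$ and $\lambda:=m^{-8/9}$ for a large integer $m$, so that $\Lambda=m^{-1}\mathrm{Id}$ and $\vartheta\equiv1$. Divide $Q:=(-7,7)^2$ into $N=m^2$ open squares $Q_i=S_iQ$, where $S_iy:=b_i+y/m$. Then \eqref{e:room} holds. We take $A_i=0$, so that $\Phi\circ T_\bi=S_\bi\circ\Phi$ on $Z$, with $S_\bi:=S_{i_1}\circ\dots\circ S_{i_k}$. Note that
\begin{equation}\label{e:sizes}
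\Big|\bigcup_{|\bi|=k}T_\bi Z\Big|=\lambda^{3k/4}|Z|,\qquad|D\Phi|\le C\lambda^{k/8}\ \text{ on }T_\bi Z\text{ if }|\bi|=k .
\end{equation}

We choose $\gamma$ with $\gamma'\neq0$ and $\gamma([-1,1])\subset Q$; the curve may cross itself. For large $R$ the matrix $D_zG_0$ is invertible whenever $z\neq0$. Thus $G$ satisfies the assumption of Lemma \ref{l:submersion}, $DG$ never vanishes, and the critical values of $G|_Z$ lie in $\gamma([-1,1])$.

The map $\Phi$ is smooth outside the null set $\mathcal K:=\bigcap_k\bigcup_{|\bi|=k}T_\bi Z$. On $\mathcal K$ we have $D\Phi=0$ and $\Phi\in\overline Q$. The set $Z\setminus\mathcal K$ is the union of the shells $T_\bi(Z\setminus\bigcup_jT_jZ)$, on which $\Phi=S_\bi\circ G\circ T_\bi^{-1}$. Hence all critical values of $\Phi|_Z$ lie in $\overline Q$, and those of $\Phi|_{T_jZ}$ lie in $\overline{Q_j}$.

\medskip
{\bf Step 2: proof of (ii).} By Lemma \ref{l:submersion}, the image of the Lebesgue measure on $Z\times\mathcal G$ under $M\,DG(x')B$ has bounded density. It is supported in an annulus $\{C^{-1}\le|W|\le C\}$ of the six-dimensional space $\R^{2\times3}$. On the shells of generation $k$ we have $D\Phi\circ T_\bi=\lambda^{k/8}DG$. By \eqref{e:sizes} these shells contribute a density of at most
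\[
C\lambda^{3k/4}\,(\lambda^{k/8})^{-6}\,\mathbf 1_{\{C^{-1}\le\lambda^{-k/8}|W|\le C\}} .
\]
The powers of $\lambda$ cancel and the annuli have bounded overlap. This proves (ii).

\medskip
{\bf Step 3: following the strands.} Set
\[
\Gamma:=\gamma([-1,1])\cup\bigcup_i\partial Q_i,\qquad W_i:=Z\cap\{\sigma\le s_i-\tau/2\}.
\]
Let $y\in Q_i\setminus\Gamma$. By Step 1, $y$ is a regular value of $\Phi|_{W_i}$, and its fiber does not meet $\{|z|=R\}$. The fiber meets $I$ in two strands. By \eqref{e:far} it meets $\{s_i-\tau\le\sigma\le s_i-\tau/2\}$ in two strands, both contained in $T_iI$. Along these four strands $w_\Phi\cdot\nabla\sigma>0$.

So the fiber is a compact oriented $1$-manifold with two entry points and two exit points. Apart from closed curves, which we ignore, it consists of two arcs. Each arc starts with a strand in $I$ and ends with a strand in $T_iI$. Since a proper submersion is locally trivial, the arcs depend continuously on $y\in Q_i\setminus\Gamma$.

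Let $\Gamma_k:=\bigcup_{|\bi|=k}S_\bi\Gamma$ and $O_k:=\operatorname{int}Y_1\setminus(\Gamma_0\cup\dots\cup\Gamma_k)$, with $O_{-1}:=\operatorname{int}Y_1$. Each $y\in O_k$ belongs to exactly one square $S_\bi Q_i$ with $|\bi|=k$. By self-similarity it determines two arcs $\mathcal C_k^\pm(y)\subset T_\bi W_i$. We label them inductively. The arc $\mathcal C_0^\pm$ starts with the strand on which $\pm x_1>0$, and $\mathcal C_{k+1}^\pm$ starts with the final strand of $\mathcal C_k^\pm$. Strands inherit the label of their arc, and the labels are locally constant in $y$.

For $y\in O_{k-1}\cap S_\bi Q$ with $|\bi|=k$, let $\langle u\rangle_k^\pm(y,x'')$ be the average of $u(\cdot,x'')$ over the strand with label $\pm$ in $T_\bi I$. The average is taken with respect to $d(\chi\circ T_\bi^{-1})$.

\medskip
{\bf Step 4: the strands keep their values.} Let $u$ be a steady state with $\eps\le1$. Choose $n\geq1$ with $\lambda^{5n/4}<\eps\le\lambda^{5(n-1)/4}$, and set $\delta_k:=\delta_*\lambda^{(n-k)/2}$. Fix a smooth $g_{-1}\not\equiv0$ with values in $[0,1]$ and compact support in the interior of $\Pi_1$. For $0\le k<n$ define
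\[
g_k(y,x''):=g_{k-1}(y,x'')\,\min\Big\{1,\Big(\frac{\dist(y,\Gamma_k)}{\delta_km^{-k}}-1\Big)_+\Big\}.
\]
As $\Gamma$ has finite length, the last factor differs from $1$ on a set of area at most $C\delta_k$. We can thus fix $\delta_*\in(0,1)$, independently of $n$, so that $\int g_{n-1}\geq\frac12\int g_{-1}$. Since $m\lambda^{1/2}>1$, we also have $|\nabla g_k|\le Cm^k/\delta_k$.

Define
\[
\varphi_k^\pm(x):=g_k(\Phi(x'),x'')\,\chi_i(T_\bi^{-1}x')\qquad\text{if }x'\in\mathcal C_k^\pm(y)\subset T_\bi W_i\text{ for some }y\in O_k,
\]
and $\varphi_k^\pm:=0$ otherwise. The function $g_k$ has compact support in $O_k\times X_1$, the arcs vary continuously, and $\chi_i$ vanishes near both ends of $W_i$. Hence $\varphi_k^\pm$ is Lipschitz, with compact support in the interior of $\Omega$. By \eqref{e:sizes}, $|\nabla\varphi_k^\pm|\le C\lambda^{-k}/\delta_k$ and
\[
\eps\|\nabla\varphi_k^\pm\|_{L^2}^2\le C\lambda^{5n/4}\lambda^{-5k/4}\delta_k^{-2}\le C\lambda^{(n-k)/4},\qquad\|\varphi_k^\pm\|_{L^1}\le C\lambda^{3k/4}.
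\]
Using (G2), the change of variables which gave \eqref{e:flux}, and \eqref{e:test} with $j=1$, we get
\[
\Big|\int g_k\big(\langle u\rangle_k^\pm-\langle u\rangle_{k+1}^\pm\big)\Big|=\Big|\int u\,w_\Phi\cdot\nabla\varphi_k^\pm\Big|\le C\lambda^{(n-k)/8}\sqrt E+C\lambda^{3k/4}\|f\|_\infty .
\]

Set
\[
\mu_k:=\sum_\pm\int g_{k-1}\big(1\mp\langle u\rangle_k^\pm\big).
\]
Since $g_k\le g_{k-1}$ and $1\mp\langle u\rangle^\pm_k\geq0$, the previous estimate gives
\[
\mu_{k+1}\le\mu_k+C\lambda^{(n-k)/8}\sqrt E+C\lambda^{3k/4}\|f\|_\infty .
\]
Moreover $\mu_0\le C\|u-\sgn x_1\|_{L^1(V)}$. Summing over $k<n$, we obtain
\begin{equation}\label{e:pure}
\mu_n\le C\big(\|u-\sgn x_1\|_{L^1(V)}+\sqrt E+\|f\|_\infty\big).
\end{equation}

\medskip
{\bf Step 5: at generation $n$ the values agree.} For $|\bi|=n$ let $\bar u_\bi(x'')$ be the mean of $u(\cdot,x'')$ on $T_\bi Z$. On this cylinder $|w_\Phi\cdot\nabla(\chi\circ T_\bi^{-1})|\le C\lambda^{n/4-n}$. By the same change of variables, Poincar\'e's inequality in $x'$, and \eqref{e:sizes},
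\begin{align*}
\int g_{n-1}\big|\langle u\rangle_n^+-\langle u\rangle_n^-\big|&\le C\lambda^{n/4-n}\sum_{|\bi|=n}\int_{T_\bi Z\times X_2}|u-\bar u_\bi|\le C\lambda^{n/4}\sum_{|\bi|=n}\int_{T_\bi Z\times X_2}|\nabla u|\\
&\le C\lambda^{5n/8}\|\nabla u\|_{L^2(\Omega)}\le C\sqrt E .
\end{align*}
Therefore $\mu_n\geq2\int g_{n-1}-C\sqrt E\geq\int g_{-1}-C\sqrt E$. Together with \eqref{e:pure} this proves \eqref{e:key}. \qed

\section{Failure of the Morse--Sard property}

\begin{proof}[Proof of Theorem \ref{t:sard}]
In this proof $x'\in\R^n$ with $n:=j+1$, $x''\in\R^{d-n}$, and $Z$ is the closed unit ball of $\R^n$. For small $\lambda$ set $\eta:=\lambda^{1+\alpha}/4$. Let $(b_i,A_i)$ run through the product of a $\frac12\lambda^{1+\alpha}$-net of $[-1,1]$ and a $\frac12\eta\lambda^\alpha$-net of the ball $\overline B_\eta\subset\R^n$. At most $C(n)\lambda^{-1-\alpha-n\alpha}$ indices are needed. The assumption on $\alpha$ says precisely that $1+\alpha+n\alpha<n$. So for small $\lambda$ there are homotheties $T_ix'=p_i+\lambda x'$ with disjoint images $T_iZ\subset B_{1/2}$.

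Fix a closed ball $Z'\subset\{\frac12<|x'|<1\}$. Choose $P\in C_c^\infty(B_1)$ with $P=b_i+A_i\cdot(x'-p_i)$ on $T_iZ$, $P=3$ at the center of $Z'$, and $P=-3$ on $\partial Z'$. As in Section \ref{s:block}, the function
\[
\Phi:=\sum_{k\geq0}\lambda^{k(1+\alpha)}\sum_{|\bi|=k}P\circ T_\bi^{-1}
\]
is of class $C^{1,\alpha}$ and satisfies $\Phi\circ T_i=b_i+\lambda A_i\cdot x'+\lambda^{1+\alpha}\Phi$ on $Z$.

Call $h\in C^{1,\alpha}(Z)$ admissible if $|h(0)|\le1$, $|\nabla h(0)|\le\eta$ and $[\nabla h]_{C^\alpha}\le\frac12\eta\lambda^\alpha$. Then $|\nabla h|\le2\eta$ and $|h|\le2$. So $\Phi+h$ vanishes somewhere in $Z'$, but not on $\partial Z'$. By the choice of the nets there is $i$ with
\[
|h(p_i)+b_i|\le\lambda^{1+\alpha},\qquad|\nabla h(p_i)+A_i|\le\eta\lambda^\alpha .
\]
Then $(\Phi+h)\circ T_i=\lambda^{1+\alpha}(\Phi+\tilde h)$, where $\tilde h:=\lambda^{-1-\alpha}(h\circ T_i+b_i+\lambda A_i\cdot x')$ is again admissible.

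Iterating, we find nested balls $T_\bi Z$ which shrink to a zero $p$ of $\Phi+h$. For each of them, the zeros of $\Phi+h$ in $T_\bi Z'$ form a nonempty, relatively open and closed subset of the zero set, and this subset does not contain $p$. Hence the zero set is not locally connected at $p$.

Now work on a large torus, and let $\phi^0$ coincide with $(\Phi(x'),x'')$ on a large ball. If $\phi$ is $C^{1,\alpha}$-close to $\phi^0$, then in the coordinates $(x',\phi_2,\dots,\phi_{d-j})$ it has the form $(\Phi(x')+h(x',x''),x'')$, with $h$ small in $C^{1,\alpha}$. For $|y_1|<\frac12$ and $|y''|<1$ the function $h(\cdot,y'')-y_1$ is admissible. So $\phi^{-1}(y_1,y'')$ is not locally connected. Rescaling the torus concludes the proof.
\end{proof}

\section{Comments on the random fields}\label{s:comments}

Let $\phi^0$ belong to the open set $\mathcal U$ of Theorem \ref{t:below} or of Theorem \ref{t:sard}, and let $e_\xi$ be as in \eqref{e:trig}. If $\xi$ is uniform in a small cube, the law of $\phi^0+e_\xi$ is nondegenerate and concentrated on $\mathcal U$. If the entries of $\xi$ are independent centered Gaussians of small variance, we obtain a nondegenerate Gaussian law which gives $\mathcal U$ probability as close to one as we wish. Multiplying $\phi^0$ by an independent standard Gaussian yields a nondegenerate centered Gaussian law which gives $\mathcal U$ positive probability.

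More generally, one may add to $\phi^0$ any random map which has a positive probability of being small in the relevant H\"older norm. Additional noise of this kind does not lower the threshold. Above the threshold the situation is the opposite. If $\phi^0\in C^{1,\alpha}$ is arbitrary and $\alpha>\frac18$, then $v_{\phi^0+e_\xi}$ has the renormalization property for almost every $\xi$.

Our examples become stationary after a uniform random translation, but they are then no longer Gaussian. We do not know whether a law which is both stationary and Gaussian, for instance with a power law spectrum, can produce a dissipation anomaly when $\alpha\le\frac18$. We have also not treated the borderline cases $\alpha_1+\alpha_2=\frac14$ with $0<\alpha_1<\alpha_2$, and $\alpha=\frac j{j+2}$ in the Morse--Sard problem.

\end{document}
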